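\documentclass[reqno]{amsart}
\usepackage{amssymb,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of gradient estimates for composites]{A short proof of the gradient estimates for elliptic systems arising from composite materials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Dong and Xu. It states that weak solutions of divergence form elliptic systems with coefficients and data of piecewise Dini mean oscillation and with $C^{1,\mathrm{Dini}}$ interfaces are Lipschitz and piecewise $C^1$, with estimates independent of the distances between the interfaces. Our proof rests on energy estimates. It uses no weak type-$(1,1)$ estimate, no $W^{1,p}$ theory, and no approximation of the coefficients, and it covers $W^{1,p}$ solutions for all $1\le p<\infty$.
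\end{abstract}

\maketitle

\section{Introduction and main results}

A composite material consists of finitely many pieces, separated by interfaces that may be very close to one another. Its equilibrium is governed by an elliptic system whose coefficients are regular in each piece and jump from one piece to the next. One wants gradient estimates that do not deteriorate as the interfaces approach each other.

Let $\cD\subset\bR^d$, $d\ge2$, be a bounded open set, and let $\cD_1,\dots,\cD_M$ be disjoint open subsets. We assume that $\Gamma:=\cD\setminus\bigcup_j\cD_j$ is the union of at most $M$ pairwise disjoint $C^{1,\mathrm{Dini}}$ hypersurfaces $\Gamma_i$, each closed in $\cD$; see Definition \ref{def surf}. This includes the setting of \cite{dx}, where the $\cD_j$ are domains with $C^{1,\mathrm{Dini}}$ boundaries and no point lies on more than two of these boundaries. There the $\Gamma_i$ are the components of $\Gamma$, and the Jordan--Brouwer theorem shows that there are fewer than $M$ of them.

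For $u:\cD\to\bR^n$ we study the system
\begin{equation}\label{system}
D_\alpha(A^{\alpha\beta}D_\beta u)+D_\alpha(B^\alpha u)+\hat B^\alpha D_\alpha u+Cu=\Div g+f,
\end{equation}
with summation over repeated indices. The coefficients are measurable $n\times n$ matrices. For some $\nu,\Lambda>0$ they satisfy $|B|,|\hat B|,|C|\le\Lambda$ and
\begin{equation}\label{ell}
|A|\le\Lambda,\qquad A^{\alpha\beta}_{ij}\xi^i_\alpha\xi^j_\beta\ge\nu|\xi|^2\quad\text{for }\xi\in\bR^{n\times d}.
\end{equation}

Uniform gradient bounds were observed numerically by Babu\v ska et al.\ \cite{basl} and proved for touching disks by Bonnetier and Vogelius \cite{bv}. For piecewise H\"older coefficients and $C^{1,\mu}$ interfaces, uniform Lipschitz and piecewise $C^{1,\delta'}$ estimates are due to Li and Vogelius \cite{lv} for equations and to Li and Nirenberg \cite{ln} for systems, the latter with $\delta'\le\frac{\mu}{2(1+\mu)}$. Kim and Shin \cite{ks} gave another proof with that exponent. Dong and Xu \cite{dx} reached $\frac{\mu}{1+\mu}$ and weakened the hypotheses to Dini conditions; see \cite{dx2} for the parabolic case. The purpose of this paper is to give a simpler proof of the main theorem of \cite{dx}.

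A function $F$ is of \emph{piecewise Dini mean oscillation} if
\[
\omega_F(r):=\sup_{B_r(x)\subset\cD}\ \inf_{\hat F}\fint_{B_r(x)}|F-\hat F|
\quad\text{satisfies}\quad\int_0^1\frac{\omega_F(t)}t\,dt<\infty,
\]
where $\hat F$ runs over the functions that are constant on each $\cD_j$. We do not require $\omega_F$ to be monotone. The interfaces enter through
\[
\omega_1(r):=\inf_{0<s\le1}\Big(\omega_0(s)+\frac rs\Big),
\]
where $\omega_0$ is the modulus in Definition \ref{def surf}. Since $\omega_1(r)\le\omega_0(\sqrt r)+\sqrt r$ for $r\le1$, the Dini integral of $\omega_1$ is finite. Given $\gamma\in(0,1)$, put
\[
\tilde\omega(t):=t^\gamma\int_t^1\frac{\omega(s)}{s^{1+\gamma}}\,ds\quad\text{for }t\le1,\qquad\tilde\omega(t):=0\quad\text{for }t>1.
\]
By Fubini's theorem,
\begin{equation}\label{fubini}
\gamma\int_0^\rho\frac{\tilde\omega(t)}t\,dt=\int_0^1\min\Big\{1,\Big(\frac\rho t\Big)^\gamma\Big\}\frac{\omega(t)}t\,dt,
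\end{equation}
so the Dini integral of $\tilde\omega$ is finite whenever that of $\omega$ is. Finally, let $\cD_\varepsilon:=\{x\in\cD:\dist(x,\partial\cD)>\varepsilon\}$.

\begin{theorem}[Dong--Xu \cite{dx}]\label{thm}
Let $\varepsilon,\gamma\in(0,1)$ and $p\in[1,\infty)$. Suppose that $f,g\in L^\infty(\cD)$ and that $A$, $B$, $g$ are of piecewise Dini mean oscillation. Let $u\in W^{1,p}(\cD)$ be a weak solution of \eqref{system}, and set
\[
K:=\|u\|_{L^p(\cD)}+\|f\|_{L^\infty(\cD)}+\|g\|_{L^\infty(\cD)}+\int_0^1\frac{\omega_g(t)}t\,dt.
\]
Then $u\in C^1(\overline{\cD_j\cap\cD_\varepsilon})$ for each $j$, $u$ is Lipschitz in $\cD_\varepsilon$, and
\begin{equation}\label{lip}
\|u\|_{L^\infty(\cD_\varepsilon)}+\|Du\|_{L^\infty(\cD_\varepsilon)}\le NK.
\end{equation}
Each $x\in\cD_\varepsilon$ has an associated coordinate system in which, for all $y\in\cD_\varepsilon$,
\begin{multline}\label{modulus}
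|(D_{x'}u,U)(x)-(D_{x'}u,U)(y)|\\
\le N\int_0^{|x-y|}\frac{\tilde\omega_g(t)}t\,dt+NK\int_0^{|x-y|}\frac{\tilde\omega_A(t)+\tilde\omega_B(t)+\tilde\omega_1(t)}t\,dt.
\end{multline}
Here $U=A^{d\beta}D_\beta u+B^du-g_d$, and at a point of $\Gamma$ either one-sided value may be used. The constant $N$ depends only on $n,d,M,\nu,\Lambda,\varepsilon,\gamma$, the $C^{1,\mathrm{Dini}}$ characteristics of the $\Gamma_i$, and an upper bound for $\int_0^1(\omega_A+\omega_B)\,dt/t$.
\end{theorem}

\begin{corollary}[\cite{dx}]\label{cor}
Suppose in addition that the $\Gamma_i$ are $C^{1,\mu}$, $0<\mu\le1$, and that $A,B,g\in C^\delta(\overline{\cD}_j)$ for each $j$, $0<\delta<1$. Let $\delta'=\min\{\delta,\frac\mu{1+\mu}\}$. Then the left side of \eqref{modulus} is at most
\[
N|x-y|^{\delta'}\Big(\sum_j\|g\|_{C^\delta(\overline\cD_j)}+\|f\|_{L^\infty(\cD)}+\|u\|_{L^p(\cD)}\Big),
\]
where $N$ also depends on $\delta$, $\mu$, and the piecewise $C^\delta$ norms of $A$ and $B$.
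\end{corollary}

\begin{remark}
Theorem \ref{thm} comprises Theorem 1.1 ($p>1$) and Corollary 1.6 ($p=1$) of \cite{dx}. In that paper $\tilde\omega$ is a discrete version of ours, and a geometric modulus, which dominates $\omega_1$ up to a constant, is built into $\tilde\omega_A$. The terms $\|(D_{x'}u,U)\|_{L^1}$ that appear there are not needed. We have displayed two dependences that are implicit in the proof in \cite{dx}: that of $N$ on $A$, and that of the modulus on $B$. The latter is unavoidable, as $u=\exp(-\psi)$ solves $\Div(Du+uD\psi)=0$.
\end{remark}

\begin{remark}
For systems of elasticity, the inequality in \eqref{ell} holds only for symmetric $\xi$. Replacing $A\xi$ by $A\xi+\frac\nu2((\operatorname{tr}\xi)I-\xi^\top)$ gives \eqref{ell} with $\nu/2$, leaves the system unchanged, and alters $U$ by a fixed linear function of $D_{x'}u$. So these systems are covered as well.
\end{remark}

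The proof in \cite{dx} compares $u$, in each small ball, with a solution of a \emph{laminate} system, that is, one whose coefficients $\bar A$ depend on a single variable. The difficulty is that $A-\bar A$ has a size $\theta$ of Dini type only in $L^1$. Energy estimates see $\theta^{1/2}$, which need not be of Dini type. Following \cite{dk}, Dong and Xu therefore prove a weak type-$(1,1)$ estimate, based on the $W^{1,p}$ theory of \cite{dk2}, and iterate in $L^q$ with $q<1$. Their error term contains $\|Du\|_{L^\infty}$, so Lipschitz continuity is first assumed and then recovered by flattening the interfaces and approximating.

We replace these steps by two observations. The first is that the square root is harmless if it occurs twice. Let $\ell$ solve the laminate system with $(D_{x'}\ell,\bar A^{d\beta}D_\beta\ell)$ equal to a constant $\xi$, and let $E=\|u-\ell\|_{L^1}$. Caccioppoli's inequality gives $\|D(u-\ell)\|_{L^2}\lesssim E+\theta^{1/2}|\xi|$, and hence
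\[
\|(A-\bar A)Du\|_{L^1}\lesssim\theta^{1/2}E+\theta|\xi|.
\]
The first term is absorbed by the decay of $E$, and the second is summable over the scales. Because we measure $u-\ell$ in $L^1$, rather than its gradient, a strong $L^1$ estimate is available by duality. The outcome, Proposition \ref{prop}, assumes regularity of $A$ at one point only. The second observation is that, for such a pointwise result, all lower order terms and data can be moved into the leading coefficients by adding one variable.

Several ingredients are borrowed. The quantity $(D_{x'}u,U)$ and the choice of coordinates come from \cite{d,dx}, the regularity for laminates from \cite{ckv,ln}, and the fact that nearby interfaces are almost parallel from \cite{lv,dx}. The iteration is of the type used by Campanato \cite{cam} and Caffarelli \cite{caf}. Multiplying two energy errors is the Aubin--Nitsche trick; a similar device occurs in the work of Capdeboscq and Vogelius \cite{cv} on inclusions of small volume. Lemma \ref{lem tele} follows Wang \cite{w}, the extra variable is in the spirit of Agmon \cite{ag}, and Section \ref{sec p} adapts the duality argument of Brezis \cite{b,an}, as does \cite{dx}. We prove everything we need, apart from textbook facts such as the Lax--Milgram theorem, the Sobolev and Poincar\'e inequalities, and Brouwer's fixed point theorem.

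Section \ref{sec pre} contains the geometric lemmas and the energy estimates. In Section \ref{sec proof} we prove Theorem \ref{thm} for $u\in H^1_{\mathrm{loc}}$ and deduce Corollary \ref{cor}. In Section \ref{sec p} we show that every $W^{1,1}$ solution belongs to $H^1_{\mathrm{loc}}$.

\section{Preliminaries}\label{sec pre}

\subsection{Notation and definitions}
We write $x=(x',x^d)$, and $B_r$, $B_r'$ for the balls about the origin in $\bR^d$, $\bR^{d-1}$. The columns of $\xi\in\bR^{n\times d}$ are $\xi_1,\dots,\xi_d$, and $(A\xi)_\alpha=A^{\alpha\beta}\xi_\beta$. The adjoint of $\xi\mapsto A\xi$ is denoted by $A^*$. Unless we say otherwise, $N$ depends only on the quantities listed in Theorem \ref{thm}.

For a unit vector $e$, define
\[
T_e\xi:=\xi+\big((A\xi-\xi)e\big)\otimes e .
\]
If $e$ is the last coordinate vector, then $T_e\xi=(\xi_1,\dots,\xi_{d-1},A^{d\beta}\xi_\beta)$. By \eqref{ell}, $|(A^{dd})^{-1}|\le N$, so $T_e$ and $T_e^{-1}$ are bounded. If $\bar T_e$ is formed in the same way from another $\bar A$ satisfying \eqref{ell}, it follows that
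\begin{equation}\label{T}
|T_e-\bar T_e|+|T_e^{-1}-\bar T_e^{-1}|\le N|A-\bar A|,\qquad|T_e^{-1}-T_{e'}^{-1}|\le N|e-e'|.
\end{equation}
The distance from a function $F$ to the laminates with normal $e$ is
\[
\theta_F(x,r,e):=\inf_{\bar F}\fint_{B_r(x)}|F(y)-\bar F(y\cdot e)|\,dy,
\]
where $\bar F$ runs over the measurable functions of one variable.

\begin{definition}\label{def surf}
Let $R_0>0$, and let $\omega_0$ be an increasing concave function on $[0,\infty)$ with $\omega_0(0)=0$ and $\int_0^1\omega_0(t)\,dt/t<\infty$. We call $\Gamma_i$ a $C^{1,\mathrm{Dini}}$ hypersurface with characteristics $R_0,\omega_0$ if for each $z\in\Gamma_i$ there are Cartesian coordinates with origin $z$ in which
\[
\Gamma_i\cap B_{R_0}=\{x\in\cD\cap B_{R_0}:x^d=\varphi(x')\},
\]
where $\varphi\in C^1(B'_{R_0})$ and $D\varphi$ has modulus of continuity $\omega_0$.
\end{definition}

This is a condition on each $\Gamma_i$ separately, so it does not restrict the distances between them.

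\subsection{Properties of the interfaces and the coefficients}
Fix $R:=\frac18\min\{\varepsilon,R_0\}$. From the definition of $\omega_1$ and the concavity of $\omega_0$, the function $\omega_1$ is increasing, and
\[
r\le\omega_1(r),\qquad\omega_0(r)\le N\omega_1(r),\qquad\omega_1(cr)\le c\,\omega_1(r)\qquad(r\le1\le c).
\]
For $z\in\Gamma_i$, let $\varrho_z(x)=(x^d-\varphi(x'))/\sqrt{1+|D\varphi(0')|^2}$ in the coordinates of Definition \ref{def surf}. Then $\Gamma_i=\{\varrho_z=0\}$ in $\cD\cap B_{R_0}(z)$, and $\bn(z):=D\varrho_z(z)$ is a unit normal at $z$. In $B_{R_0}(z)$ we have
\begin{equation}\label{rho}
|D\varrho_z(x)-\bn(z)|\le\omega_0(|x-z|),\qquad|\varrho_z(x)-\bn(z)\cdot(x-z)|\le|x-z|\,\omega_0(|x-z|).
\end{equation}

\begin{lemma}\label{lem normal}
If $z,\bar z\in\Gamma\cap\cD_{\varepsilon/2}$, then $\min_\pm|\bn(z)\pm\bn(\bar z)|\le N\omega_1(|z-\bar z|)$.
\end{lemma}

\begin{proof}
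Let $r=|z-\bar z|$ and let $a$ be the minimum. Changing the sign of $\varrho_{\bar z}$ if necessary, we have $a=|\bn(z)-\bn(\bar z)|$. It suffices to show that
\[
a\le8\big(\omega_0(s)+r/s\big)\quad\text{for }0<s\le R.
\]
This is trivial for $s\le r$, so let $r<s$. If $z$ and $\bar z$ lie on the same $\Gamma_i$, then $D\varrho_z(\bar z)$ is a multiple of $\bn(\bar z)$, and \eqref{rho} gives $a\le2\omega_0(r)$.

Suppose that they lie on different hypersurfaces and that the inequality fails. For $h$ in the plane spanned by $\bn(z)$ and $\bn(\bar z)$, with $|h|\le s$, put
\[
Lh=(\bn(z)\cdot h,\ \bn(\bar z)\cdot h),\qquad\Phi(h)=(\varrho_z(z+h),\ \varrho_{\bar z}(z+h)).
\]
The smallest eigenvalue of $L^\top L$ is $1-\bn(z)\cdot\bn(\bar z)=a^2/2$, so $|L^{-1}|\le\sqrt2/a$. By \eqref{rho}, $|\Phi(h)-Lh|\le r+5s\omega_0(s)$. Hence $h\mapsto L^{-1}(Lh-\Phi(h))$ maps the disk $|h|\le s$ into itself. By Brouwer's theorem it has a fixed point $h$. Then $\Phi(h)=0$, so $z+h$ lies on both hypersurfaces, a contradiction.
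\end{proof}

\begin{lemma}\label{lem layer}
There are unit vectors $e_x$, $x\in\cD_\varepsilon$, with the following property. If $x,y\in\cD_\varepsilon$ and $|x-y|\le\rho\le R$, then there is a unit vector $e$, equal to $e_x$ when $y=x$, such that $|e-e_x|\le N\omega_1(\rho)$ and, for every bounded $F$,
\[
\theta_F(y,r,e)\le N\int_r^{2r}\big(\omega_F(t)+\|F\|_{L^\infty}\,\omega_1(t)\big)\frac{dt}t,\qquad0<r\le\rho.
\]
\end{lemma}

\begin{proof}
If $\dist(x,\Gamma)<2R$, let $z_x$ be a point of $\Gamma$ nearest to $x$ and put $e_x=\bn(z_x)$. Otherwise choose $e_x$ arbitrarily. If $B_\rho(y)$ misses $\Gamma$, take $e=e_x$. If it meets $\Gamma$, then $|z_x-z_y|\le4\rho$, and by Lemma \ref{lem normal} we can take $e=\pm e_y$ with $|e-e_x|\le N\omega_1(\rho)$.

Let $r\le\rho$. If $\Gamma_i$ meets $B_r(y)$ at a point $z$, then also $z_y\in B_r(y)$, so $e$ is within $N\omega_1(r)$ of $\pm\bn(z)$. By \eqref{rho}, $\Gamma_i\cap B_r(y)$ then lies in the slab
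\[
\{w:|e\cdot(w-z)|\le Nr\omega_1(r)\}.
\]
Let $S$ be the union of these at most $M$ slabs, so that $|S\cap B_r(y)|\le N\omega_1(r)|B_r|$. A section of $B_r(y)$ that is perpendicular to $e$ and lies outside $S$ is convex and misses $\Gamma$, so it lies in a single $\cD_j$. Therefore, for any piecewise constant $\hat F$, the function $\hat F\chi_{S^c}$ depends only on $w\cdot e$ in $B_r(y)$. Thus
\[
\theta_F(y,r,e)\le\inf_{\hat F}\fint_{B_r(y)}|F-\hat F|+N\|F\|_{L^\infty}\omega_1(r).
\]
The infimum is at most $2^d\omega_F(t)$ for each $t\in[r,2r]$. Now integrate in $t$.
\end{proof}

The next fact goes back to Spanne \cite{sp}. We use it only qualitatively.

\begin{lemma}\label{lem cont}
A bounded function $F$ of piecewise Dini mean oscillation agrees a.e.\ in $\cD_j$ with a continuous function on $\overline\cD_j\cap\cD$.
\end{lemma}

\begin{proof}
Near each of its points, $\Gamma$ is a single $C^1$ graph. So on a compact subset of $\overline\cD_j\cap\cD$ we have $|\cD_j\cap B_r(x)|\ge cr^d$ for some $c>0$ and all small $r$. The mean $F_r(x)$ of $F$ over $\cD_j\cap B_r(x)$ is continuous in $x$, and $|F_r-F_{r/2}|\le Nc^{-1}\int_r^{2r}\omega_F(t)\,dt/t$. Hence $F_{2^{-k}}$ converges locally uniformly. The limit equals $F$ a.e.
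\end{proof}

\subsection{Energy estimates and auxiliary lemmas}
In this subsection $A$ and $\bar A=\bar A(x^d)$ are arbitrary measurable coefficients satisfying \eqref{ell}, and $\bar T\xi=(\xi_1,\dots,\xi_{d-1},\bar A^{d\beta}\xi_\beta)$.

\begin{lemma}\label{lem cacc}
If $v\in H^1(B_1)$ solves $\Div(ADv)=\Div F$, then for $r<1$,
\[
\|v\|_{H^1(B_r)}\le N(n,d,\nu,\Lambda,r)\big(\|v\|_{L^1(B_1)}+\|F\|_{L^2(B_1)}\big).
\]
\end{lemma}

\begin{proof}
Let $\eta\in C_c^\infty(B_1)$, $0\le\eta\le1$, equal $1$ on $B_r$, and let $m=d+2$. Testing with $\eta^{2m}v$ gives $\|\eta^mv\|_{H^1}\le N\|\eta^{m-1}v\|_{L^2}+N\|F\|_{L^2}$. With $q=2+2/d$, the H\"older and Sobolev inequalities give
\[
\|\eta^{m-1}v\|_{L^2}\le\|\eta^mv\|_{L^q}^{1-1/m}\|v\|_{L^1}^{1/m}\le N\|\eta^mv\|_{H^1}^{1-1/m}\|v\|_{L^1}^{1/m}.
\]
Young's inequality finishes the proof.
\end{proof}

\begin{lemma}\label{lem lam}
Let $w\in H^1(B_1)$ solve $\Div(\bar ADw)=0$, and put $W=\bar TDw$. Then
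\[
\|w\|_{W^{1,\infty}(B_{1/2})}+\|W\|_{W^{1,\infty}(B_{1/2})}\le N(n,d,\nu,\Lambda)\|w\|_{L^1(B_1)}.
\]
\end{lemma}

\begin{proof}
By difference quotients and Lemma \ref{lem cacc}, each $D^k_{x'}w$ is a solution, and $\|D_{x'}^kw\|_{H^1(B_{3/4})}\le N_k\|w\|_{L^1(B_1)}$. By the equation,
\[
D_{x'}W=\bar TDD_{x'}w,\qquad D_dW=\Big(D_dD_{x'}w,\ -\sum_{\alpha<d}\bar A^{\alpha\beta}D_\beta D_\alpha w\Big).
\]
Thus $|DW|\le N|DD_{x'}w|$, and the same holds after differentiating in $x'$. So each $D^k_{x'}W$ is also controlled in $H^1(B_{3/4})$. On a cube, the Sobolev inequalities in $x^d$ and in $x'$, applied in turn, give $\|F\|_{L^\infty}\le N\sum_{k\le d}\|D_{x'}^kF\|_{H^1}$. Therefore $w$, $W$, and $D_{x'}W$ are bounded in $B_{1/2}$ by $N\|w\|_{L^1(B_1)}$. So are $Dw=\bar T^{-1}W$ and $DD_{x'}w=\bar T^{-1}D_{x'}W$, and hence $DW$.
\end{proof}

The following lemma passes from homogeneous to inhomogeneous equations.

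\begin{lemma}\label{lem tele}
Let $\cP w=\Div(aDw)+b^\alpha D_\alpha w$ have bounded coefficients in $B_\rho(x)$. Suppose that $\|Dz\|_{L^2}^2\le-K_0\langle\cP z,z\rangle$ for $z\in H_0^1(B_\rho(x))$, and that for $r\le\rho$ all $H^1$ solutions of $\cP w=0$ in $B_r(x)$ satisfy
\begin{equation}\label{hom}
\|w\|_{L^\infty(B_{r/2}(x))}+r\|Dw\|_{L^\infty(B_{r/2}(x))}\le K_0\fint_{B_r(x)}|w|.
\end{equation}
Let $\phi\in H^1(B_\rho(x))$ solve $\cP\phi=\Div h+f$ with $h,f\in L^2$. Put
\[
r_k=2^{-k}\rho,\qquad\epsilon_k=\Big(\fint_{B_{r_k}(x)}|h|^2+r_k^2|f|^2\Big)^{1/2}.
\]
If $x$ is a Lebesgue point of $\phi$ and $D\phi$, then, with $N=N(d,K_0)$,
\[
|\phi(x)|\le N\fint_{B_\rho(x)}|\phi|+N\sum_{k\ge0}r_k\epsilon_k,\qquad|D\phi(x)|\le\frac N\rho\fint_{B_\rho(x)}|\phi|+N\sum_{k\ge0}\epsilon_k.
\]
\end{lemma}

\begin{proof}
Let $z_k\in H_0^1(B_{r_k}(x))$ solve $\cP z_k=\Div h+f$. The energy and Poincar\'e inequalities give $\fint_{B_{r_k}(x)}(|z_k|+r_k|Dz_k|)\le Nr_k\epsilon_k$. In $B_{r_k}(x)$ write
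\[
\phi=(\phi-z_0)+\sum_{j<k}(z_j-z_{j+1})+z_k .
\]
The function $z_j-z_{j+1}$ solves the homogeneous equation in $B_{r_{j+1}}(x)$. By \eqref{hom}, it is bounded by $Nr_j\epsilon_j$, and its gradient by $N\epsilon_j$, in $B_{r_{j+2}}(x)$. Apply \eqref{hom} also to $\phi-z_0$, average $|\phi|$ and $|D\phi|$ over $B_{r_{k+1}}(x)$, and let $k\to\infty$.
\end{proof}

\begin{lemma}\label{lem L1}
If $G\in L^2(B_{1/2})$ and $z\in H_0^1(B_1)$ solves $\Div(\bar ADz)=\Div(G\chi_{B_{1/2}})$, then $\|z\|_{L^1(B_1)}\le N(n,d,\nu,\Lambda)\|G\|_{L^1(B_{1/2})}$.
\end{lemma}

\begin{proof}
Let $\phi\in H_0^1(B_1)$ solve $\Div(\bar A^*D\phi)=z/|z|$, where $0/0=0$. Then $\|\phi\|_{H^1}\le N$. By Lemma \ref{lem lam}, Lemma \ref{lem tele} applies with $\rho=1/2$ at almost every point of $B_{1/2}$, and gives $\|D\phi\|_{L^\infty(B_{1/2})}\le N$. Finally,
\[
\int_{B_1}|z|=-\int_{B_1}\bar ADz\cdot D\phi=-\int_{B_{1/2}}G\cdot D\phi.\qedhere
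\]
\end{proof}

\section{Proofs of Theorem \ref{thm} and Corollary \ref{cor}}\label{sec proof}

\subsection{Proof of Theorem \ref{thm} for locally $H^1$ solutions}
Here we assume that $u\in H^1_{\mathrm{loc}}(\cD)\cap L^p(\cD)$. Dividing $u,f,g$ by $K$, we may assume that $K=1$. Put
\[
\sigma:=ADu+Bu-g,\qquad V_e:=Du+\big((\sigma-Du)e\big)\otimes e.
\]
Then $V_e=(D_{x'}u,U)$ in any coordinate system whose last vector is $e$, and
\begin{equation}\label{recover}
Du=T_e^{-1}\big(V_e-((Bu-g)e)\otimes e\big).
\end{equation}

We begin by removing the lower order terms and the data. For $x\in\cD$ and $|t|<1/2$, let
\[
\mathbf u=(v,v_0),\qquad v(x,t)=(1+t)u(x),\qquad v_0(x,t)=t.
\]
For any $\lambda>0$ we have $\lambda\Delta_{x,t}v_0=0$ and
\begin{multline*}
D_\alpha\Big(A^{\alpha\beta}D_\beta v+(1+t)\big(B^\alpha D_tv-g_\alpha D_tv_0\big)\Big)\\
+D_t\Big(\lambda D_tv+\big(t+\tfrac{t^2}2\big)\big(\tfrac1{1+t}\hat B^\alpha D_\alpha v+CD_tv-fD_tv_0\big)\Big)=0.
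\end{multline*}
Indeed, the first line equals $(1+t)\Div\sigma$, and the second equals $(1+t)(\hat B^\alpha D_\alpha u+Cu-f)$. Thus $\mathbf u$ solves a system
\begin{equation}\label{lifted}
\Div(\mathbf AD\mathbf u)=0
\end{equation}
with $d+1$ variables, $n+1$ unknowns, and $|\mathbf A|\le N+N\lambda$. Split a matrix $\zeta$ into the block $\zeta'$ that corresponds to $D_xv$ and the remaining entries $\zeta''$. Then
\[
\mathbf A\zeta\cdot\zeta\ge\nu|\zeta'|^2+\lambda|\zeta''|^2-N|\zeta''|(|\zeta'|+|\zeta''|)\ge\tfrac\nu2|\zeta|^2
\]
once we fix $\lambda$ large, depending on $n,d,\nu,\Lambda$.

Moreover, $|\mathbf A(x,t)-\mathbf A(x,0)|\le N|t|$, and the entries of $\mathbf A(x,0)$ are constants and entries of $A$, $B$, $-g$. Hence, with $\mathbf e=(e,0)$,
\begin{equation}\label{lift osc}
\theta_{\mathbf A}((y,0),r,\mathbf e)\le N(\theta_A+\theta_B+\theta_g)(y,r,e)+Nr.
\end{equation}
If $\mathbf T_{\mathbf e}$ is formed from $\mathbf A$, then
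\begin{equation}\label{lift V}
\mathbf T_{\mathbf e}D\mathbf u(x,t)=\begin{pmatrix}(1+t)V_e(x)&u(x)\\0&1\end{pmatrix}.
\end{equation}

It therefore suffices to study homogeneous systems without lower order terms, provided that we use the regularity of the coefficients only at the point in question. In the next proposition and lemma we return to the letters $A,u,n,d$. Define the excess
\[
E(x,r,e,\xi):=\inf_{\ell\in W^{1,1}(B_r(x))}\fint_{B_r(x)}\Big(\frac{|u-\ell|}r+|D\ell-T_e^{-1}\xi|\Big).
\]
Taking $\ell=0$ shows that $E(x,r,e,0)\le r^{-1}\fint_{B_r(x)}|u|$. If $B_{\kappa r}(y)\subset B_r(x)$, then restricting $\ell$ and using \eqref{T} gives
\begin{equation}\label{move}
E(y,\kappa r,e',\xi)\le\kappa^{-d-1}E(x,r,e,\xi)+N|e-e'|\,|\xi|.
\end{equation}

\begin{prop}\label{prop}
There is $\kappa=\kappa(n,d,\nu,\Lambda,\gamma)\in(0,1/4]$ with the following property. Let $A$ be measurable and satisfy \eqref{ell}, and let $u\in H^1(B_\rho(x))$ solve $\Div(ADu)=0$. Suppose that for some unit vector $e$ the numbers $\theta_k:=\theta_A(x,\kappa^k\rho,e)$ satisfy $\sum_{k\ge0}\theta_k\le\Theta<\infty$. Then there is a matrix $\xi_\infty$ such that
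\begin{equation}\label{leb}
\lim_{r\to0}\fint_{B_r(x)}|T_eDu-\xi_\infty|=0.
\end{equation}
For any $\xi_0\in\bR^{n\times d}$ there are $\xi_1,\xi_2,\dots\in\bR^{n\times d}$ such that, with $E_k:=E(x,\kappa^k\rho,e,\xi_k)$ and $Q:=E_0+|\xi_0|$, we have $|\xi_k|\le NQ$ and
\begin{equation}\label{decay}
E_k+|\xi_k-\xi_\infty|\le N\kappa^{k\gamma}E_0+NQ\sum_{j\ge0}\min\{1,\kappa^{(k-j)\gamma}\}\,\theta_j
\end{equation}
for all $k\ge0$. Here $N=N(n,d,\nu,\Lambda,\gamma,\Theta)$.
\end{prop}

In the proposition and its proof, the subscript of $\xi_k$ numbers a sequence of matrices, not columns. The main point is the following single step.

\begin{lemma}\label{lem step}
Let $u\in H^1(B_r(x))$ solve $\Div(ADu)=0$, let $\xi\in\bR^{n\times d}$, and put $\theta=\theta_A(x,r,e)$ and $E=E(x,r,e,\xi)$. Then
\begin{equation}\label{step0}
\fint_{B_{r/2}(x)}|T_eDu-\xi|\le N(E+\theta^{1/2}|\xi|).
\end{equation}
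Moreover, there is $\xi^+$ such that $|\xi^+-\xi|\le N(E+\theta|\xi|)$ and, for all $\kappa\in(0,1/4]$,
\begin{equation}\label{step1}
E(x,\kappa r,e,\xi^+)\le N\kappa E+N\kappa^{-d-1}(\theta^{1/2}E+\theta|\xi|).
\end{equation}
Here $N=N(n,d,\nu,\Lambda)$.
\end{lemma}

\begin{proof}
We may assume that $x=0$, $r=1$, and $e$ is the last coordinate vector. Note that $\theta\le N$. Let $\bar A(s)$ be the mean of $A$ over the section $B_1\cap\{x^d=s\}$. Then $\bar A$ satisfies \eqref{ell} and $\fint_{B_1}|A-\bar A|\le2\theta$. Since $A$ and $\bar A$ are bounded,
\begin{equation}\label{two}
\|A-\bar A\|_{L^1(B_1)}\le N\theta,\qquad\|A-\bar A\|_{L^2(B_1)}\le N\theta^{1/2}.
\end{equation}
The function
\[
\ell_\xi(x)=\sum_{\beta<d}\xi_\beta x^\beta+\int_0^{x^d}\bar A^{dd}(s)^{-1}\Big(\xi_d-\sum_{\beta<d}\bar A^{d\beta}(s)\xi_\beta\Big)\,ds
\]
is linear in $\xi$ and satisfies $D\ell_\xi=\bar T^{-1}\xi$ and $\Div(\bar AD\ell_\xi)=0$. For any $\ell$ in the definition of $E$, \eqref{T} gives $\fint|D\ell-D\ell_\xi|\le\fint|D\ell-T_e^{-1}\xi|+N\theta|\xi|$. So by Poincar\'e's inequality there is a constant $c$ such that $v:=u-\ell_\xi-c$ satisfies
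\[
\|v\|_{L^1(B_1)}\le N(E+\theta|\xi|).
\]

We use two equations for $v$. The first is $\Div(ADv)=\Div((\bar A-A)D\ell_\xi)$. By Lemma \ref{lem cacc} and \eqref{two},
\begin{equation}\label{energy}
\|Dv\|_{L^2(B_{1/2})}\le N(E+\theta^{1/2}|\xi|).
\end{equation}
Since $T_eDu-\xi=T_eDv+(T_e-\bar T)D\ell_\xi$, this proves \eqref{step0}.

The second equation is $\Div(\bar ADv)=\Div G$, where $G=(\bar A-A)(Dv+D\ell_\xi)$. By \eqref{two} and \eqref{energy},
\[
\|G\|_{L^1(B_{1/2})}\le N\theta^{1/2}\|Dv\|_{L^2(B_{1/2})}+N\theta|\xi|\le N\delta,\qquad\delta:=\theta^{1/2}E+\theta|\xi|.
\]
Let $z$ be the solution in Lemma \ref{lem L1}, so that $\|z\|_{L^1(B_1)}\le N\delta$. Then $w:=v-z$ solves $\Div(\bar ADw)=0$ in $B_{1/2}$, and $\|w\|_{L^1(B_{1/2})}\le N(E+\theta|\xi|)$.

Put $W=\bar TDw$, $\eta=W(0)$, and $\xi^+=\xi+\eta$. By Lemma \ref{lem lam}, $|\eta|\le N(E+\theta|\xi|)$. Since $D(w-\ell_\eta)=\bar T^{-1}(W-W(0))$, the same lemma gives
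\[
|w(x)-w(0)-\ell_\eta(x)|\le N|x|^2(E+\theta|\xi|)\quad\text{in }B_{1/4}.
\]
Now take $\ell=\ell_{\xi^+}+c+w(0)$ in the definition of $E(0,\kappa,e,\xi^+)$. We have
\[
u-\ell=(w-w(0)-\ell_\eta)+z,\qquad|D\ell-T_e^{-1}\xi^+|\le N|A-\bar A|\,|\xi^+|,
\]
and therefore
\[
E(0,\kappa,e,\xi^+)\le N\kappa(E+\theta|\xi|)+N\kappa^{-d-1}\delta+N\kappa^{-d}\theta|\xi^+|.
\]
As $\theta|\xi^+|\le N\delta$, this is \eqref{step1}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Fix $\kappa$ so that $N\kappa\le\kappa^\gamma/2$ in \eqref{step1}. By Young's inequality, $N\kappa^{-d-1}\theta^{1/2}\le\kappa^\gamma/2+N'\theta$. Let $\xi_{k+1}=\xi_k^+$ be given by Lemma \ref{lem step} in $B_{\kappa^k\rho}(x)$. Then, for some $N_1\ge1$,
\begin{equation}\label{rec}
E_{k+1}\le\kappa^\gamma E_k+N_1\theta_k(E_k+|\xi_k|),\qquad|\xi_{k+1}-\xi_k|\le N_1(E_k+\theta_k|\xi_k|).
\end{equation}
It follows that $Q_k:=|\xi_k|+N_1(1-\kappa^\gamma)^{-1}E_k$ satisfies $Q_{k+1}\le(1+N\theta_k)Q_k$. Hence $E_k+|\xi_k|\le\exp(N\Theta)Q_0\le NQ$ for all $k$. Inserting this in \eqref{rec}, we get
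\begin{gather*}
E_k\le\kappa^{k\gamma}E_0+NQ\sum_{j<k}\kappa^{(k-j)\gamma}\theta_j,\\
\sum_{j\ge k}|\xi_{j+1}-\xi_j|\le N\sum_{j\ge k}(E_j+Q\theta_j)\le NE_k+NQ\sum_{j\ge k}\theta_j.
\end{gather*}
So $\xi_k$ converges to some $\xi_\infty$, and \eqref{decay} holds. Since $E_k\to0$ and $\theta_k\to0$, \eqref{step0} gives \eqref{leb}. In particular, $\xi_\infty$ does not depend on $\xi_0$.
\end{proof}

We now finish the proof of the theorem by applying Proposition \ref{prop} to \eqref{lifted}. Let $\omega=\omega_A+\omega_B+\omega_g+\omega_1$, and let $\Omega(\rho)$ be the right side of \eqref{fubini}. The function $\Omega$ is increasing, $\Omega\le N$, and $\Omega(0+)=0$. Also,
\[
\Omega(c\rho)\le c\,\Omega(\rho)\quad(c\ge1),\qquad\rho^\gamma+\omega_1(\rho)\le N\Omega(\rho)\quad(\rho\le1/2).
\]
For $y,e,r$ as in Lemma \ref{lem layer}, that lemma and \eqref{lift osc} give
\begin{equation}\label{thetaA}
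\theta_{\mathbf A}((y,0),r,\mathbf e)\le N\int_r^{2r}\frac{\omega(t)}t\,dt.
\end{equation}
Put $r_k=\kappa^kR$. The intervals $[r_k,2r_k]$ are disjoint, so $\Theta\le N$ in both applications below. Call $y$ \emph{regular} if it is a Lebesgue point of $u$, $Du$, and $\sigma$. At a regular point $y$ and for every $e$, the limit in \eqref{leb} at $(y,0)$ is the value of \eqref{lift V} at $(y,0)$.

\medskip\noindent\emph{Step 1: the Lipschitz estimate.}
Fix any $x\in\cD_\varepsilon$. Apply Proposition \ref{prop} at $(x,0)$ with radius $R$, direction $(e_x,0)$, and $\xi_0=0$. Then $E_0\le N$, so \eqref{decay} and \eqref{thetaA} give
\begin{equation}\label{atx}
|\xi_k|+|\xi_\infty|\le N,\qquad E_k+|\xi_k-\xi_\infty|\le N\Omega(r_k).
\end{equation}
If $x$ is regular, it follows that $|u(x)|+|V_{e_x}(x)|\le N$, and then $|Du(x)|\le N$ by \eqref{recover}. This proves \eqref{lip}. The same estimate in $\cD_{\varepsilon/2}$ shows that $u$ is Lipschitz in $\cD_\varepsilon$.

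\medskip\noindent\emph{Step 2: the modulus of continuity.}
Let $V^*(x)$ be the upper left $n\times d$ block of $\xi_\infty$. We claim that
\begin{equation}\label{claim}
|V_{e_x}(y)-V^*(x)|\le N\Omega(|x-y|)\quad\text{for all regular }y\in\cD_\varepsilon\setminus\{x\}.
\end{equation}
If $|x-y|>r_1$, this follows from Step 1. Otherwise choose $k\ge0$ with $r_{k+2}<|x-y|\le r_{k+1}$, and let $e$ be given by Lemma \ref{lem layer} with $\rho=r_{k+1}$. The ball of radius $r_{k+1}$ about $(y,0)$ lies in the ball of radius $r_k$ about $(x,0)$. So \eqref{move} and \eqref{atx} give
\[
E((y,0),r_{k+1},\mathbf e,\xi_k)\le NE_k+N\omega_1(r_{k+1})\le N\Omega(r_k).
\]
Apply Proposition \ref{prop} at $(y,0)$ with radius $r_{k+1}$, direction $\mathbf e$, and initial matrix $\xi_k$. By \eqref{thetaA} and the first of the inequalities \eqref{decay} (index $0$),
\[
|\mathbf T_{\mathbf e}D\mathbf u(y,0)-\xi_k|\le N\Omega(r_k)+N\int_0^{r_k}\frac{\omega(t)}t\,dt\le N\Omega(r_k).
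\]
With \eqref{atx} this gives $|V_e(y)-V^*(x)|\le N\Omega(r_k)$. By Step 1,
\[
|V_e(y)-V_{e_x}(y)|\le N|e-e_x|\le N\Omega(r_k).
\]
Since $\Omega(r_k)\le\kappa^{-2}\Omega(|x-y|)$, the claim follows.

\medskip\noindent\emph{Step 3: piecewise $C^1$ regularity.}
By Lemma \ref{lem cont}, $A$, $B$, and $g$ are continuous on each $\overline\cD_j\cap\cD$. Let $x\in\overline\cD_j\cap\cD_\varepsilon$. By \eqref{claim} and \eqref{recover} with $e=e_x$, $Du(y)$ has a limit as $y\to x$ through regular points of $\cD_j$. These limits form a continuous function on $\overline\cD_j\cap\cD_\varepsilon$, which equals $Du$ a.e. As $\varepsilon$ is arbitrary, $u\in C^1(\overline{\cD_j\cap\cD_\varepsilon})$.

By continuity, $V_{e_x}(x)=V^*(x)$ and \eqref{claim} holds for all $y\in\cD_\varepsilon$, with either one-sided value on $\Gamma$. In view of \eqref{fubini}, this is \eqref{modulus} for $K=1$. Undoing the normalization, which replaced $\omega_g$ by $\omega_g/K$, gives \eqref{modulus} in general. \qed

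\subsection{Proof of Corollary \ref{cor}}
Here $\omega_0(s)$ is a multiple of $s^\mu$. Taking $s=r^{1/(1+\mu)}$ in the definition of $\omega_1$ gives $\omega_1(r)\le Nr^{\mu/(1+\mu)}$ for $r\le1$. Also $\omega_F(r)\le(2r)^\delta\sum_j\|F\|_{C^\delta(\overline\cD_j)}$ for $F=A,B,g$. Choose $\gamma\in(\delta',1)$. Then $\omega(t)\le t^{\delta'}$ on $(0,1]$ implies $\tilde\omega(t)\le Nt^{\delta'}$, and the corollary follows from \eqref{modulus}. \qed

\section{Proof of Theorem \ref{thm} for $1\le p<2$}\label{sec p}

It remains to show that $u\in H^1_{\mathrm{loc}}(\cD)$. This is a qualitative statement, so in this section $N$ may depend on $u$, the data, and the ball under consideration, but not on the function $h$ below. We show that
\[
u\in W^{1,p}_{\mathrm{loc}}(\cD),\ 1\le p<2\quad\Longrightarrow\quad u\in W^{1,s}_{\mathrm{loc}}(\cD),\qquad\frac1s=\max\Big\{\frac12,\ \frac1p-\frac1{2d}\Big\}.
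\]
At most $d$ such steps lead to $H^1_{\mathrm{loc}}$.

Take any point of $\cD$ as the origin. Choose $\rho<1/4$ so small that $\overline{B}_{4\rho}\subset\cD$ and the form
\[
\mathfrak a(v,\phi):=\int_{B_{4\rho}}(ADv+Bv)\cdot D\phi
\]
is coercive on $H_0^1(B_{4\rho})$. Given $h\in C_c^\infty(B_\rho)$, let $\phi\in H_0^1(B_{4\rho})$ satisfy $\mathfrak a(v,\phi)=\int h\cdot Dv$ for all $v\in H^1_0(B_{4\rho})$. That is,
\[
\cP\phi:=\Div(A^*D\phi)-(B^\alpha)^\top D_\alpha\phi=\Div h,
\]
and $\|\phi\|_{H^1}\le N\|h\|_{L^2}$.

The operator $\cP$ is of the form \eqref{system}. The hypotheses of Theorem \ref{thm} persist, with the same bounds, when we restrict to a ball of radius $r\le1$ and dilate it to unit size. So by Section \ref{sec proof}, $\phi$ is locally Lipschitz, and $\cP$ satisfies \eqref{hom} in all balls contained in $B_{4\rho}$, with a uniform constant. Since $\cP\phi=0$ outside $B_\rho$,
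\begin{equation}\label{far}
\|\phi\|_{W^{1,\infty}(B_{3\rho}\setminus B_{2\rho})}\le N\|h\|_{L^2}.
\end{equation}
By Lemma \ref{lem tele}, for a.e.\ $x\in B_{3\rho}$ and with $r_k=2^{-k}\rho$,
\[
|\phi(x)|\le N\|h\|_{L^2}+N\sum_{k\ge0}r_k\Big(\fint_{B_{r_k}(x)}|h|^2\Big)^{1/2}.
\]
The conjugate exponents satisfy $2\le s'\le p'\le\infty$ and $d(1/s'-1/p')\le1/2$. By Young's convolution inequality, applied to $|h|^2$, the $k$th term has $L^{p'}$ norm at most $Nr_k^{1/2}\|h\|_{L^{s'}}$. Hence
\begin{equation}\label{near}
\|\phi\|_{L^{p'}(B_{3\rho})}\le N\|h\|_{L^{s'}}.
\end{equation}

Let $\zeta\in C_c^\infty(B_{3\rho})$ equal $1$ on $B_{2\rho}$. As $\phi$ is locally Lipschitz, mollification shows that $\zeta u$ is an admissible test function for $\phi$, and $\zeta\phi$ for $u$. With $f_1=f-\hat B^\alpha D_\alpha u-Cu\in L^p(B_{3\rho})$, we obtain
\begin{align*}
\int h\cdot Du&=\mathfrak a(\zeta u,\phi)\\
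&=\mathfrak a(u,\zeta\phi)+\int\Big(A(u\otimes D\zeta)\cdot D\phi-(ADu+Bu)\cdot(\phi\otimes D\zeta)\Big),\\
\mathfrak a(u,\zeta\phi)&=\int\big(g\cdot D(\zeta\phi)-\zeta f_1\cdot\phi\big).
\end{align*}
We bound the integral over the support of $D\zeta$ by \eqref{far}, the term with $g$ by the energy estimate for $\phi$, and the term with $f_1$ by \eqref{near}. This gives
\[
\Big|\int h\cdot Du\Big|\le N\|h\|_{L^{s'}}\quad\text{for all }h\in C_c^\infty(B_\rho).
\]
So $Du\in L^s(B_\rho)$, and $u\in L^s(B_\rho)$ by the Sobolev embedding. The proof of Theorem \ref{thm} is complete. \qed

\end{document}
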